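\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\bB}{{\bar{\boldsymbol B}}}
\newcommand{\bH}{{\boldsymbol H}}
\newcommand{\bT}{{\boldsymbol T}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bet}{{\boldsymbol \eta}}
\newcommand{\bth}{{\boldsymbol \theta}}
\newcommand{\bphi}{{\boldsymbol \phi}}
\newcommand{\bpsi}{{\boldsymbol \psi}}
\newcommand{\bomega}{{\boldsymbol \omega}}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}
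\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}

\title[Quantization of coupled K\"ahler-Einstein metrics]
{A short proof of the quantization theorem for\\ coupled K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takahashi's theorem that a coupled K\"ahler-Einstein metric is a limit of balanced metrics whenever the higher order coupled Futaki invariants vanish. Apart from linear elliptic theory, the proof uses only the diagonal expansion of the Bergman kernel and the Poincar\'e inequality on Fano manifolds. It treats both signs of the first Chern class and all automorphism groups at once, and it gives a complete asymptotic expansion in the $C^\infty$-topology.
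\end{abstract}
\maketitle
\tableofcontents

%==============Section 1==========================
\section{Introduction}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$ such that $\lambda c_1(X)$ is positive, where $\lambda=\pm1$. Fix a \emph{rational decomposition} of $K_X^{\otimes-\lambda}$, that is, ample $\Q$-line bundles $L_1,\ldots,L_N$ whose tensor product is $K_X^{\otimes-\lambda}$. Following Hultgren and Witt Nystr\"om \cite{HN19}, a tuple $\bomega=(\omega_i)$ of K\"ahler forms $\omega_i\in2\pi c_1(L_i)$ is a \emph{coupled K\"ahler-Einstein} (CKE) metric if
\[
\Ric(\omega_1)=\cdots=\Ric(\omega_N)=\lambda\sum_j\omega_j.
\]
Takahashi \cite{Tak21} introduced a finite dimensional counterpart of this system. Its solutions, the \emph{balanced metrics}, are tuples of Hermitian inner products on the spaces $H^0(X,L_i^{\otimes k})$ (Definition \ref{balanced}). For $\lambda=1$ he found an obstruction to their existence for all large $k$, the \emph{higher order coupled Futaki invariants} (Section \ref{obstruction}). His main theorem says that if a CKE metric exists and this obstruction vanishes, then balanced metrics exist, are unique modulo automorphisms, and converge weakly to a CKE metric modulo automorphisms. The purpose of this paper is to give a simpler proof.

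\subsection{Main results}
We prove the theorem in a stronger form. Below, $\FS^{(k)}(\bH)$ denotes the tuple of Fubini-Study potentials of $\bH$ relative to $\bomega$.

\begin{thm}\label{main}
Let $\bomega$ be a coupled K\"ahler-Einstein metric for $(X,(L_i))$. If $\lambda=1$, assume that the higher order coupled Futaki invariants all vanish. Then for every sufficiently large and divisible $k$ there is a balanced metric $\bH^{(k)}$, and it is unique modulo automorphisms. Moreover, there are $\bet_1,\bet_2,\ldots\in C^\infty(X;\R)^N$ such that, for a suitable choice of the $\bH^{(k)}$,
\[
\Big\|\FS^{(k)}(\bH^{(k)})-\sum_{j=1}^\ell k^{-j}\bet_j\Big\|_{C^r}\leq C_{\ell,r}\,k^{-\ell-1}
\qquad\text{for all }\ell,r\geq0.
\]
In particular, the associated K\"ahler forms converge to $\bomega$ in the $C^\infty$-topology.
\end{thm}

The case $\lambda=1$ is \cite[Theorem 1.1]{Tak21}, with smooth convergence in place of weak convergence. The obstruction vanishes when $\Aut_0(X)$ is trivial, and a CKE metric always exists when $\lambda=-1$ \cite{HN19}, so Theorem \ref{main} also contains \cite[Theorem 1.3]{Tak21}. The approximate solutions of \cite[Theorem 1.2]{Tak21} are obtained along the way, in Proposition \ref{almost}.

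\subsection{Relation to other results}
Two methods of proof are known. The first is variational. It was developed for $N=1$ in \cite{BBGZ13,BN14} and is used for \cite[Theorem 1.1]{Tak21}. It rests on the coercivity of the Ding functional modulo automorphisms \cite{DR17,Tak19}, on Berndtsson's convexity theorem \cite{Ber15}, and on comparison and compactness results from pluripotential theory. It needs only the leading term of the Bergman kernel, and gives weak convergence.

The second method is Donaldson's \cite{Don01}. One constructs approximate solutions and corrects them by a gradient flow, which requires a lower bound for a Hessian throughout a neighborhood. In \cite[Theorem 1.3]{Tak21}, where $\Aut_0(X)$ is trivial, this bound comes from $R$-bounded geometry and from Phong and Sturm's estimate \cite{PS04} for the tangential part of a projective vector field in terms of its normal part. Ioos \cite{Ioo20} simplified this step by using the asymptotics of the spectral gap of the Berezin transform, which rest on the off-diagonal expansion of the Bergman kernel. In \cite{Ioo21} he obtained smooth convergence for $N=1$ with arbitrary automorphism group, and he remarks in both papers that his method extends to CKE metrics. These are the works closest to ours.

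We keep Donaldson's approximate solutions and replace the rest of the second method by two observations.
\begin{enumerate}
\item The Hessian of the quantized Ding functional is a sum of two non-negative terms. One of them is discarded in \cite{Tak21}, but it controls the tangential part by itself, through the spectral gap of one fixed elliptic operator. Keeping it reduces the Hessian bound to the single estimate \eqref{key}.
\item The third derivative of the functional has an elementary bound, polynomial in $k$ and valid everywhere. So the Hessian is needed at one point only, and Taylor's formula produces a local minimum.
\end{enumerate}
The proof thus involves no pluripotential theory, coercivity theorem, gradient flow, $R$-bounded geometry or Berezin-Toeplitz asymptotics.

Several ingredients are not new, although we prove them here. The Hessian formula in Proposition \ref{variation} is due to Takahashi \cite{Tak18}, \cite[Proposition 3.5]{Tak21}, as is the study of its equality case for $N=1$. Proposition \ref{coupledP} is essentially \cite[Proposition 2.4]{Tak21}, which goes back to \cite{Hul19,Pin18}; we deduce it from the case $N=1$ by completing a square. The idea of bounding $\Tr A^2$ by applying a Poincar\'e inequality to the Hamiltonian of $A$ appears in \cite{PS04}. For constant scalar curvature metrics, Mabuchi \cite{Mab04,Mab05} extended Donaldson's approximate solutions to the case of a vanishing obstruction, and used a convex energy to find exact solutions. Invariance under a compact group is used there and in \cite{Ioo21} to deal with automorphisms.

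\subsection{Organization of the paper}
Section \ref{prelim} treats the linearized CKE equation. In Section \ref{quant} we differentiate the quantized Ding functional three times, deduce uniqueness, and interpret the obstruction. Section \ref{existence} contains the approximate solutions, the Hessian bound and the proof of Theorem \ref{main}. The two results quoted without proof are Theorems \ref{poincare} and \ref{bergman}.

\subsection{Conventions and remarks}
Bold letters denote $N$-tuples, and operations on them are componentwise. We fix $k_0$ such that each $L_i^{\otimes k_0}$ is a line bundle, and $k$ is always a large multiple of $k_0$. Constants $c,C>0$ are independent of $k$. For functions, $O(k^{-\ell})$ is meant in every $C^r$-norm, and $O(k^{-\infty})$ means $O(k^{-\ell})$ for every $\ell$.

In Theorem \ref{main}, an automorphism is an element of $\Aut_0(X)$ together with a lift to each $L_i^{\otimes k}$. Changing the lifts multiplies the inner products by positive constants. This preserves the balanced condition and does not affect the K\"ahler forms.

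For a K\"ahler form $\sqrt{-1}g_{a\bar b}dz^a\wedge d\bar z^b$ we put $\Delta=g^{a\bar b}\partial_a\partial_{\bar b}$. The \emph{gradient} of a real function $u$ is $V=g^{a\bar b}u_{\bar b}\partial_a$. Thus $|V|^2=|\bp u|^2$, and $(W,V)=Wu$ for every $(1,0)$-vector $W$.

%==============Section 2==========================
\section{Preliminaries}\label{prelim}
We take the CKE metric $\bomega$ as reference. For a tuple $\bphi$ of K\"ahler potentials, put $\omega_{\phi_i}=\omega_i+\dd\phi_i$ and $\MA(\phi_i)=\omega_{\phi_i}^n/\int_X\omega_i^n$. The $N$ probability measures $\omega_i^n/\int_X\omega_i^n$ have the same Ricci form, so they are one and the same measure $\mu_0$. The \emph{canonical measure}
\[
\mu_\bphi:=\frac{e^{-\lambda\sum_i\phi_i}\mu_0}{\int_Xe^{-\lambda\sum_i\phi_i}\mu_0}
\]
is the unique probability volume form with Ricci form $\lambda\sum_i\omega_{\phi_i}$.

\subsection{The Poincar\'e inequality}
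Write $\Var_\mu(U)=\int_XU^2\mu-(\int_XU\mu)^2$. The following is a classical consequence of the Bochner formula.

\begin{thm}[{\cite[Theorem 2.4.3]{Fut88}}]\label{poincare}
Let $\mu$ be a probability volume form on $X$ whose Ricci form $\omega$ is K\"ahler. Then $\Var_\mu(U)\leq\int_X|\bp U|_\omega^2\,\mu$ for all $U\in C^\infty(X;\R)$. Equality holds if and only if the $\omega$-gradient of $U$ is holomorphic.
\end{thm}

For $\bu\in C^\infty(X;\R)^N$ we set
\[
Q_\bphi(\bu):=\sum_i\int_X|\bp u_i|_{\phi_i}^2\,\mu_\bphi-\lambda\Var_{\mu_\bphi}\Big(\sum_iu_i\Big),
\]
where $|\cdot|_{\phi_i}$ is the norm defined by $\omega_{\phi_i}$.

\begin{prop}\label{coupledP}
We have $Q_\bphi(\bu)\geq0$. If equality holds, then the $\omega_{\phi_i}$-gradients $V_i$ of the $u_i$ are all equal to one holomorphic vector field $V$, which is zero when $\lambda=-1$.
\end{prop}
\begin{proof}
This is clear for $\lambda=-1$. For $\lambda=1$, let $V$ be the gradient of $U=\sum_iu_i$ with respect to $\omega=\sum_i\omega_{\phi_i}$. Since $\sum_i(V,V_i)_{\phi_i}=VU=|V|_\omega^2=\sum_i|V|_{\phi_i}^2$, we have
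\[
\sum_i|\bp u_i|_{\phi_i}^2=|\bp U|_\omega^2+\sum_i|V_i-V|_{\phi_i}^2.
\]
Integrate against $\mu_\bphi$ and apply Theorem \ref{poincare}.
\end{proof}

\subsection{The linearized operator}
The linearization of $\bphi\mapsto(\MA(\phi_i)/\mu_\bphi)_i$ at $\bphi=0$ is
\[
(\cP\bu)_i=\Delta_{\omega_i}u_i+\lambda\sum_j\Big(u_j-\int_Xu_j\,\mu_0\Big).
\]
It is self-adjoint for $\langle\bu,\bv\rangle:=\sum_i\int_Xu_iv_i\,\mu_0$, and $-\langle\cP\bu,\bu\rangle=Q_0(\bu)\geq0$. As $\cP$ is a diagonal Laplacian plus terms of order zero, it has discrete spectrum, its kernel $\cN\subset C^\infty(X;\R)^N$ is finite dimensional, and it is invertible on the space $\cN^\perp$ of smooth tuples orthogonal to $\cN$.

\begin{lem}\label{gap}
There is $c>0$ such that, whenever $\|\bpsi\|_{C^2}$ is sufficiently small,
\[
Q_\bpsi(\bu)\geq c\sum_i\int_X\big(u_i^2+|\bp u_i|_{\psi_i}^2\big)\mu_\bpsi\qquad\text{for all }\bu\in\cN^\perp.
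\]
\end{lem}
\begin{proof}
On $\cN^\perp$ we have $Q_0(\bu)\geq\gamma\langle\bu,\bu\rangle$, where $\gamma$ is the first positive eigenvalue of $-\cP$. Also $\sum_i\int_X|\bp u_i|_{\omega_i}^2\mu_0\leq Q_0(\bu)+N\langle\bu,\bu\rangle$. This proves the case $\bpsi=0$. Passing from $0$ to $\bpsi$ changes each side by at most $C\|\bpsi\|_{C^2}\|\bu\|_{W^{1,2}}^2$, which is absorbed by decreasing $c$.
\end{proof}

%==============Section 3==========================
\section{Geometric quantization}\label{quant}
\subsection{Spaces and functionals}
Choose fiber metrics on the $L_i$ with curvature $\omega_i$, and write $|s|$ for the resulting pointwise norm of a section. Put $E_i=H^0(X,L_i^{\otimes k})$ and $D_i=D_i^{(k)}=\dim E_i\leq Ck^n$. Let $\bH=(H_i)$ be a tuple of Hermitian inner products on the $E_i$, with orthonormal bases $(s_{i,\alpha})_\alpha$. Omitting the superscript $(k)$, we define
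\[
\FS(\bH)_i:=\frac1k\log\Big(\frac1{D_i}\sum_\alpha|s_{i,\alpha}|^2\Big),
\qquad
\|s\|^2_{\Hilb(\bphi)_i}:=\int_X|s|^2e^{-k\phi_i}\mu_\bphi.
\]

\begin{dfn}[\cite{Tak21}]\label{balanced}
The tuple $\bH$ is balanced if $\Hilb(\FS(\bH))=\bH$.
\end{dfn}

This condition does not depend on the reference metrics. The \emph{quantized Ding functional} is
\[
\cD^{(k)}(\bH):=\sum_i\frac{\log\det H_i}{kD_i}-\lambda\log\int_Xe^{-\lambda\sum_i\FS(\bH)_i}\mu_0,
\]
the determinants being taken in fixed bases.

Let $\bA=(A_i)$ be a tuple of $\bH$-Hermitian endomorphisms. Choose the bases so that $A_is_{i,\alpha}=a_{i,\alpha}s_{i,\alpha}$, and set
\[
|\bA|:=\max_{i,\alpha}|a_{i,\alpha}|,\qquad
\tau(\bA):=\sum_i\frac{\Tr A_i}{D_i},\qquad
p_{i,\alpha}:=\frac{|s_{i,\alpha}|^2}{\sum_\beta|s_{i,\beta}|^2}.
\]
The \emph{Hamiltonian} $h(\bA)=h_\bH(\bA)$ is the tuple of functions
\[
h(\bA)_i:=\frac{\sum_\alpha(A_is_{i,\alpha},s_{i,\alpha})}{\sum_\beta|s_{i,\beta}|^2}=\sum_\alpha a_{i,\alpha}p_{i,\alpha}.
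\]
The first expression is the same for every orthonormal basis, so $h$ is linear. Finally, put $\bH_\bA:=\bH(e^{-k\bA}\cdot,\cdot)$. Every tuple of inner products has this form for a unique $\bA$. The sections $e^{ka_{i,\alpha}/2}s_{i,\alpha}$ are $\bH_\bA$-orthonormal, so
\begin{equation}\label{FSA}
\FS(\bH_\bA)_i=\FS(\bH)_i+\frac1k\log\sum_\alpha e^{ka_{i,\alpha}}p_{i,\alpha}.
\end{equation}

\begin{prop}\label{variation}
Let $\bpsi=\FS(\bH)$, $\bu=h(\bA)$ and $F_\bA(t)=\cD^{(k)}(\bH_{t\bA})$. Define $\bT$ by $\Hilb(\bpsi)=\bH(\bT\cdot,\cdot)$. Then:
\begin{enumerate}
\item $F_\bA'(0)=\sum_i\int_Xu_i\,\mu_\bpsi-\tau(\bA)=\tau(\bA(\bT-\Id))$.
\item $F_\bA''(0)=Q_\bpsi(\bu)+\sum_i\int_Xw_i\,\mu_\bpsi$, where
\[
w_i:=k\big(h(\bA^2)_i-u_i^2\big)-|\bp u_i|_{\psi_i}^2\geq0.
\]
\item $|F_\bA'''(t)|\leq Ck^2|\bA|^3$ for all $t$, where $C$ depends only on $N$.
\end{enumerate}
\end{prop}
\begin{proof}
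Let $\Psi=\sum_i\FS(\bH_{t\bA})_i$, let $\mu(t)$ be the canonical measure of $\FS(\bH_{t\bA})$, and put $Y=\dot\Psi-\int_X\dot\Psi\,\mu(t)$. Then $\dot\mu=-\lambda Y\mu$, and hence
\begin{gather*}
F_\bA'=\int_X\dot\Psi\,\mu-\tau(\bA),\qquad
F_\bA''=\int_X(\ddot\Psi-\lambda Y^2)\mu,\\
F_\bA'''=\int_X(\dddot\Psi-3\lambda Y\ddot\Psi+Y^3)\mu.
\end{gather*}
Give the numbers $(a_{i,\alpha})_\alpha$ probabilities proportional to $e^{kta_{i,\alpha}}p_{i,\alpha}$. By \eqref{FSA}, the first three $t$-derivatives of $\FS(\bH_{t\bA})_i$ are their mean, $k$ times their variance, and $k^2$ times their third central moment. This gives (3), the formula in (2), and the first formula in (1). The second formula in (1) follows from $D_i\int_Xp_{i,\alpha}\,\mu_\bpsi=H_i(T_is_{i,\alpha},s_{i,\alpha})$.

It remains to show that $w_i\geq0$. In a local holomorphic frame, $(s_{i,\alpha})_\alpha$ is a holomorphic map $f$ to $\C^{D_i}\setminus\{0\}$. Let $a$ be the diagonal matrix with entries $a_{i,\alpha}$, and let $\perp$ denote projection to the orthogonal complement of $f$. Then $u_i=(af,f)/|f|^2$ and $(af)^\perp=(a-u_i)f$. For a $(1,0)$-vector $W$ we have
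\[
h(\bA^2)_i-u_i^2=\frac{|(af)^\perp|^2}{|f|^2},\qquad
Wu_i=\frac{((Wf)^\perp,(af)^\perp)}{|f|^2},\qquad
k|W|_{\psi_i}^2=\frac{|(Wf)^\perp|^2}{|f|^2},
\]
the last because $k\omega_{\psi_i}=\dd\log|f|^2$. The gradient $V_i$ of $u_i$ satisfies $V_iu_i=|V_i|_{\psi_i}^2=|\bp u_i|_{\psi_i}^2$, so expanding the square gives
\begin{equation}\label{square}
w_i=\frac{|(kaf-V_if)^\perp|^2}{k|f|^2}\geq0.
\end{equation}
\end{proof}

\begin{prop}\label{unique}
Any two balanced metrics at level $k$ differ by an automorphism.
\end{prop}
\begin{proof}
Write them as $\bH$ and $\bH_\bA$. Applying Propositions \ref{variation} and \ref{coupledP} at each $\bH_{t\bA}$, we see that $F_\bA$ is convex and $F_\bA'(0)=F_\bA'(1)=0$. Hence $F_\bA''(0)=0$. So all the $V_i$ equal one holomorphic vector field $V$, and all the $w_i$ vanish. By \eqref{square}, the Kodaira embedding $[f]$ of $L_i^{\otimes k}$ then intertwines the flow $\sigma_t$ of $V+\bar V$ with the linear flow $e^{tka}$. Therefore $\sigma_{1/2}$ has a lift to $L_i^{\otimes k}=[f]^*\mathcal O(1)$ which pulls $s_{i,\alpha}$ back to $e^{ka_{i,\alpha}/2}s_{i,\alpha}$. These lifts carry $\bH$ to $\bH_\bA$.
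\end{proof}

Suppose now that $\bH=\Hilb(\bphi)$. The normalized \emph{Bergman functions} $\bB(\bphi)=(\bar B_i(\bphi))$ are defined by $\bar B_i(\bphi):=D_i^{-1}\sum_\alpha|s_{i,\alpha}|^2e^{-k\phi_i}$, so that
\begin{equation}\label{psi}
\bpsi=\FS(\bH)=\bphi+k^{-1}\log\bB(\bphi).
\end{equation}
Since $s_{i,\alpha}$ has norm one, $\int_Xp_{i,\alpha}\bar B_i(\bphi)\mu_\bphi=1/D_i$. Hence
\begin{equation}\label{trace}
\tau(\bA)=\sum_i\int_Xh(\bA)_i\,\bar B_i(\bphi)\,\mu_\bphi,
\end{equation}
and Proposition \ref{variation} (1) becomes
\begin{equation}\label{gradient}
F_\bA'(0)=\sum_i\int_Xh(\bA)_i\big(\mu_\bpsi-\bar B_i(\bphi)\mu_\bphi\big).
\end{equation}
We shall use the diagonal expansion of the Bergman kernel in the following form. It is the usual statement for $L_i^{\otimes k}$ twisted by the trivial bundle with fiber metric $\mu_\bphi/\MA(\phi_i)$, divided by the Hilbert polynomial $D_i$.

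\begin{thm}[{\cite{Zel98}, \cite[Theorems 4.1.1 and 4.1.2]{MM07}}]\label{bergman}
For every $m\geq0$,
\[
\bar B_i(\bphi)=\sum_{j=0}^mk^{-j}b_{i,j}(\bphi)+O(k^{-m-1}),\qquad b_{i,0}(\bphi)=\frac{\MA(\phi_i)}{\mu_\bphi},
\]
uniformly for $\bphi$ in a $C^\infty$-bounded set on which $\omega_{\phi_i}\geq\frac12\omega_i$. Each $b_{i,j}/b_{i,0}$ is a fixed polynomial in the curvature of $\omega_{\phi_i}$, the form $\dd\log b_{i,0}$ and their covariant derivatives, contracted using $\omega_{\phi_i}$.
\end{thm}

In particular $\bB(0)=1+O(k^{-1})$.

\subsection{The algebraic obstruction}\label{obstruction}
Consider a $\C^*$-action on $X$ with generator $V$, lifted to each $L_i^{\otimes k_0}$. Let $\wt_i^{(k)}$ be its total weight on $E_i$, and set
\[
\Chow_i^{(k)}(V):=\lim_{m\to\infty}\frac{\wt_i^{(m)}}{mD_i^{(m)}}-\frac{\wt_i^{(k)}}{kD_i^{(k)}}.
\]
As soon as the higher cohomology of the $L_i^{\otimes k}$ vanishes, the expression
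\[
kD_1^{(k)}\cdots D_N^{(k)}\Big(\Fut_c(V)+\sum_i\Chow_i^{(k)}(V)\Big)
\]
is a polynomial in $k$. Its coefficients are, by definition, the \emph{higher order coupled Futaki invariants} \cite[Section 3.2]{Tak21}. Here $\Fut_c(V)$ is the coupled Futaki invariant, of which we need to know only that it does not depend on $k$. Thus the hypothesis of Theorem \ref{main} implies that, for every such action,
\begin{equation}\label{hyp}
\sum_i\frac{\wt_i^{(k)}}{kD_i^{(k)}}\quad\text{is independent of $k$ in this range.}
\end{equation}
For $\lambda=-1$ this is automatic, since an action can only rescale the fibers.

Let $K$ be the compact Lie group of biholomorphisms of $X$ equipped with a holomorphic isometric lift to each $L_i^{\otimes k_0}$. It preserves $\bomega$ and $\mu_0$, so $\cP$, $\FS$, $\Hilb$, $\bB$ and $h$ are $K$-equivariant. From now on, \emph{invariant} means $K$-invariant.

Let $\bth\in\cN$. By Proposition \ref{coupledP}, the $\theta_i$ have a common holomorphic gradient $V=V_\bth$. Using the Chern connections, define $\bZ_\bth$ by Kostant's formula
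\[
Z_{\bth,i}\,s:=k^{-1}\nabla_Vs+\theta_is,\qquad s\in E_i.
\]
In a holomorphic frame of squared norm $e^{-k\varphi_i}$ this operator is $k^{-1}V+(\theta_i-V\varphi_i)$, and $\theta_i-V\varphi_i$ is holomorphic. Moreover, on holomorphic sections $\sqrt{-1}kZ_{\bth,i}=\nabla_\xi+\sqrt{-1}k\theta_i$, where both $\xi=\sqrt{-1}(V-\bar V)$ and $\theta_i$ are real. So $\exp(\sqrt{-1}tk\bZ_\bth)$ is the action of a one-parameter subgroup of $K$ which does not depend on $k$. It follows that $\bZ_\bth$ is Hermitian for every invariant $\bH$, and commutes with every $\bA$ that commutes with $K$. If $\bth$ is invariant, then $\bZ_\bth$ itself commutes with $K$.

\begin{prop}\label{flat}
Let $\bth\in\cN$, let $\bH$ be any tuple for which $\bZ_\bth$ is Hermitian, and put $\bpsi=\FS(\bH)$. Then
\begin{equation}\label{hamZ}
h(\bZ_\bth)=\bth+V_\bth\bpsi.
\end{equation}
If \eqref{hyp} holds, then $\cD^{(k)}(\bH_{t\bZ_\bth})$ is independent of $t$.
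\end{prop}
\begin{proof}
Differentiating the definition of $\FS(\bH)_i$ along $V=V_\bth$ gives \eqref{hamZ}. Put $\Theta=\sum_i\theta_i$ and $\Psi=\sum_i\psi_i$. Multiply the equation $\Delta_{\omega_1}\theta_1+\lambda(\Theta-\int_X\Theta\mu_0)=0$ by $e^{-\lambda\Psi}\mu_0$ and integrate by parts. The result is $\int_X(\Theta+V\Psi)\mu_\bpsi=\int_X\Theta\mu_0$. By Proposition \ref{variation} (1), applied at $\bH_{t\bZ_\bth}$, we obtain
\[
\frac d{dt}\cD^{(k)}(\bH_{t\bZ_\bth})=\int_X\Theta\,\mu_0-\tau(\bZ_\bth).
\]
The right-hand side does not involve $\bH$. It tends to zero as $k\to\infty$, by \eqref{psi}, \eqref{trace} and \eqref{hamZ} for $\Hilb(0)$.

It is also independent of $k$. Indeed, the closure in $K$ of the one-parameter subgroup above is a torus. The Lie algebra of this torus is spanned by generators of circles, and each circle complexifies to a $\C^*$-action. So $\tau(\bZ_\bth)$ is a fixed linear combination of sums of the form \eqref{hyp}. Hence the derivative is zero.
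\end{proof}

%==============Section 4==========================
\section{Existence and smooth convergence of balanced metrics}\label{existence}
Throughout this section we assume the hypotheses of Theorem \ref{main}.

\subsection{Almost balanced metrics}
\begin{prop}\label{almost}
There are invariant $\bet_1,\bet_2,\ldots\in C^\infty(X;\R)^N$ such that, for every $\ell\geq0$, the potential $\bphi_\ell:=\sum_{j=1}^\ell k^{-j}\bet_j$ satisfies $\bB(\bphi_\ell)=1+O(k^{-\ell-1})$.
\end{prop}
\begin{proof}
The linearization of $(b_{i,0})_i$ at $0$ is $\cP$. So Theorem \ref{bergman} shows that, for $\bphi=O(k^{-1})$, $\bet=O(1)$ and $\ell\geq1$,
\begin{equation}\label{perturb}
\bB(\bphi+k^{-\ell}\bet)=\bB(\bphi)+k^{-\ell}\cP\bet+O(k^{-\ell-1}).
\end{equation}
The assertion holds for $\ell=0$. Suppose that $\bphi=\bphi_{\ell-1}$ has been constructed. Expanding the $b_{i,j}(\bphi)$ in powers of $k^{-1}$, we get
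\[
\bB(\bphi)=1+k^{-\ell}\be+O(k^{-\ell-1})
\]
with $\be$ invariant and independent of $k$. By \eqref{psi}, $\bpsi=\bphi+O(k^{-\ell-1})$, so $\mu_\bpsi=(1+O(k^{-\ell-1}))\mu_\bphi$. For $\bth\in\cN$, we apply Proposition \ref{flat} and \eqref{gradient} to the invariant tuple $\Hilb(\bphi)$. As $h(\bZ_\bth)=\bth+O(k^{-1})$, this gives
\[
0=F'_{\bZ_\bth}(0)=-k^{-\ell}\langle\bth,\be\rangle+O(k^{-\ell-1}).
\]
Thus $\be\in\cN^\perp$, and there is a unique $\bet_\ell\in\cN^\perp$ with $\cP\bet_\ell=-\be$. Being unique, it is invariant. Now \eqref{perturb} completes the induction.
\end{proof}

We sum the series as in Borel's lemma. Choose $k_1<k_2<\cdots$ tending to infinity with $k_j\geq2^j\|\bet_j\|_{C^j}$. For the rest of the paper, put
\[
\bphi:=\sum_{j\geq1,\ k_j\leq k}k^{-j}\bet_j,\qquad\bH:=\Hilb(\bphi),\qquad\bpsi:=\FS(\bH).
\]
All three are invariant. The $j$-th term of the sum has $C^j$-norm at most $2^{-j}k^{1-j}$, so $\bphi=\bphi_\ell+O(k^{-\ell-1})$ for every $\ell$. By \eqref{perturb} and \eqref{psi},
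\begin{equation}\label{rapid}
\bB(\bphi)=1+O(k^{-\infty}),\qquad\bpsi=\bphi+O(k^{-\infty})=O(k^{-1}).
\end{equation}

\subsection{The lower bound for the Hessian}
Let $\cA$ be the real vector space of $\bH$-Hermitian tuples commuting with $K$. The map $\bA\mapsto\bH_\bA$ is a homeomorphism from $\cA$ onto the set of invariant tuples of inner products. Let $\cN^K$ be the invariant part of $\cN$, and consider the subspaces
\[
\cZ:=\{\bZ_\bth\mid\bth\in\cN^K\},\qquad\cW:=\{\bA\in\cA\mid h(\bA)\in\cN^\perp\}.
\]

\begin{prop}\label{hessian}
For large $k$ we have $\cA=\cW\oplus\cZ$, and $F_\bA''(0)\geq ck^{-n}|\bA|^2$ for all $\bA\in\cW$.
\end{prop}
\begin{proof}
Let $\pi$ be the orthogonal projection to $\cN$. The linear map $\pi\circ h\colon\cA\to\cN^K$ has kernel $\cW$. By \eqref{hamZ} and \eqref{rapid}, the endomorphism $\bth\mapsto\pi h(\bZ_\bth)$ of the fixed finite dimensional space $\cN^K$ tends to the identity. So it is invertible for large $k$, which gives the splitting.

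Let $\bA\in\cW$ and $\bu=h(\bA)$. By \eqref{rapid}, $\bar B_i(\bphi)\mu_\bphi\leq2\mu_\bpsi$. We use \eqref{trace} for $\bA^2$ and the definition of $w_i$, and then Lemma \ref{gap} and $w_i\geq0$:
\begin{equation}\label{key}
\begin{split}
\tau(\bA^2)&\leq2\sum_i\int_X\Big(u_i^2+\frac{|\bp u_i|_{\psi_i}^2+w_i}{k}\Big)\mu_\bpsi\\
&\leq C\Big(Q_\bpsi(\bu)+\sum_i\int_Xw_i\,\mu_\bpsi\Big)=CF_\bA''(0).
\end{split}
\end{equation}
Finally, $\tau(\bA^2)\geq|\bA|^2/\max_iD_i\geq ck^{-n}|\bA|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Uniqueness is Proposition \ref{unique}.

\medskip
\noindent\textbf{Existence.}
Since $|h(\bA)_i|\leq|\bA|$, formulas \eqref{gradient} and \eqref{rapid} give $|F_\bA'(0)|\leq\e_k|\bA|$ for some positive numbers $\e_k=O(k^{-\infty})$. By Taylor's formula and Propositions \ref{hessian} and \ref{variation} (3),
\[
\cD^{(k)}(\bH_\bA)-\cD^{(k)}(\bH)\geq-\e_k|\bA|+ck^{-n}|\bA|^2-Ck^2|\bA|^3,\qquad\bA\in\cW.
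\]
Put $r_k:=2k^n\e_k/c=O(k^{-\infty})$. When $|\bA|=r_k$, the right-hand side equals
\[
r_k\e_k\big(1-4Cc^{-2}k^{2n+2}\e_k\big),
\]
which is positive for large $k$. Hence the minimum of $\cD^{(k)}(\bH_\bA)$ on the compact ball $\{\bA\in\cW\mid|\bA|\leq r_k\}$ is attained at an interior point $\bA^{(k)}$. Set $\bH^{(k)}:=\bH_{\bA^{(k)}}$.

Any $\bA\in\cA$ and $\bZ\in\cZ$ commute, so $\bH_{\bA+\bZ}=(\bH_\bA)_\bZ$, and Proposition \ref{flat} gives $\cD^{(k)}(\bH_{\bA+\bZ})=\cD^{(k)}(\bH_\bA)$. Since $\cA=\cW\oplus\cZ$, the tuple $\bH^{(k)}$ is a local minimum of $\cD^{(k)}$ among all invariant tuples.

Write $\Hilb(\FS(\bH^{(k)}))=\bH^{(k)}(\bT\cdot,\cdot)$. By equivariance $\bT$ commutes with $K$, so the curve $(\bH^{(k)})_{t(\bT-\Id)}$ consists of invariant tuples. Therefore the derivative of $\cD^{(k)}$ along this curve vanishes at $t=0$. By Proposition \ref{variation} (1), this says that $\tau((\bT-\Id)^2)=0$. So $\bT=\Id$, and $\bH^{(k)}$ is balanced.

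\medskip
\noindent\textbf{Convergence.}
We claim that $\|p_{i,\alpha}\|_{C^r}\leq C_rk^r$ for any $\bH$-orthonormal bases. On each of finitely many fixed charts we can write $p_{i,\alpha}=|g|^2e^{-k\varphi}$, where $g$ is holomorphic and $\varphi=\varphi_i+\psi_i$ is bounded in every $C^r$ uniformly in $k$. On the ball of radius $1/k$ about a point $x$, the function $k\varphi$ has bounded oscillation. Since $p_{i,\alpha}\leq1$, we have $|g|\leq Ce^{k\varphi(x)/2}$ on this ball. Cauchy's estimates give $|\partial^\beta g(x)|\leq C_\beta k^{|\beta|}e^{k\varphi(x)/2}$, and the claim follows from the Leibniz rule.

The eigenvalues $a_{i,\alpha}$ of $\bA^{(k)}$ are bounded by $r_k=O(k^{-\infty})$, and there are $O(k^n)$ of them. By \eqref{FSA} and the claim,
\[
\FS(\bH^{(k)})_i-\psi_i=\frac1k\log\Big(1+\sum_\alpha(e^{ka_{i,\alpha}}-1)p_{i,\alpha}\Big)=O(k^{-\infty}).
\]
Together with \eqref{rapid}, this gives $\FS(\bH^{(k)})=\bphi_\ell+O(k^{-\ell-1})$ for every $\ell$, which is the asserted expansion. \qed

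%==============References==========================
\end{document}
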